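\documentclass{amsart}
\usepackage{amssymb}
\title[Stable rank and polycyclic groups]{On the stable rank and real rank of the $C^*$-algebras of virtually polycyclic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\sr}{\operatorname{sr}}
\newcommand{\acsr}{\operatorname{acsr}}
\newcommand{\RR}{\operatorname{RR}}
\newcommand{\her}{\operatorname{her}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ind}{\operatorname{Ind}}

\begin{document}

\begin{abstract}
Let $\Gamma$ be a virtually polycyclic group. We give exact formulas for the stable rank, the real rank and the absolute connected stable rank of $C^*(\Gamma)$, in terms of the indices and first Betti numbers of the finite index subgroups of $\Gamma$. For an arbitrary discrete nilpotent group, all three ranks agree with those of $C((\widehat{\Gamma})_1)$, where $(\widehat{\Gamma})_1$ is the space of one-dimensional representations. These results come from a formula for the ranks of an extension whose ideal has $m$-comparison. In particular, for a $C^*$-algebra of finite nuclear dimension whose unital simple quotients are stably finite, a stable rank above two or a real rank above one is always attained on the finite-dimensional representations.
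\end{abstract}

\maketitle

\section{Introduction}

The \emph{stable rank} of Rieffel \cite{Ri} and the \emph{real rank} of Brown and Pedersen \cite{BP} extend covering dimension to $C^*$-algebras. For a group $C^*$-algebra, one would like to read these numbers off from the group.

This has been done for almost connected nilpotent groups $G$. Extending work of Sudo and Takai \cite{ST}, Archbold and Kaniuth \cite{AK2,AK3} showed that both ranks of $C^*(G)$ are determined by the rank of $G/[G,G]$. They also obtained estimates and formulas for groups with relatively compact conjugacy classes or with finite-dimensional irreducible representations \cite{AK1}.

Less is known for discrete groups which are not of type I. For a finitely generated, torsion-free, two-step nilpotent group $\Gamma$, Ng and Sudo \cite{NS} computed the absolute connected stable rank of $C^*(\Gamma)$. They also computed the stable rank when the space $(\widehat{\Gamma})_1$ of one-dimensional representations has even dimension; in odd dimension their theorem leaves two possible values. The discrete Heisenberg groups are treated in \cite{Su}. For general nilpotent groups, Archbold and Kaniuth \cite{AK2} determined when the ranks are finite, and Kaniuth \cite{Ka} characterized real rank zero and one.

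We determine the ranks for all discrete nilpotent groups and all virtually polycyclic groups. Write $b(H)=\dim_{\Q}\bigl((H/[H,H])\otimes\Q\bigr)$ for the first Betti number of a group $H$.

\begin{thm}\label{main}
Let $\Gamma$ be a virtually polycyclic group, and let $H$ range over its subgroups of finite index.
\begin{enumerate}
\item If $\Gamma$ is virtually cyclic (possibly finite), then $\sr(C^*(\Gamma))=1$. Otherwise,
\[
\sr(C^*(\Gamma))=\max\left\{2,\ 1+\max_H\left\lceil\frac{\lfloor b(H)/2\rfloor}{[\Gamma:H]}\right\rceil\right\}.
\]
\item $\displaystyle \RR(C^*(\Gamma))=\max_H\left\lceil\frac{b(H)}{2[\Gamma:H]-1}\right\rceil$.
\item $\displaystyle \acsr(C^*(\Gamma))=1+\max_H\left\lceil\frac{b(H)}{2[\Gamma:H]}\right\rceil$.
\end{enumerate}
Moreover, let $\Gamma$ be any discrete nilpotent group, and let $b=b(\Gamma)\leq\infty$. Then
\begin{enumerate}
\item[(4)] $\sr(C^*(\Gamma))=\lfloor b/2\rfloor+1$, $\RR(C^*(\Gamma))=b$ and $\acsr(C^*(\Gamma))=\lceil b/2\rceil+1$. Thus each of these ranks is the same for $C^*(\Gamma)$ as for $C((\widehat{\Gamma})_1)$.
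\end{enumerate}
\end{thm}

\noindent Part (4) removes from the main theorem of \cite{NS} the ambiguity in odd dimension, together with the hypotheses on nilpotency class, torsion and finite generation. Outside the nilpotent case, the one-dimensional representations no longer suffice; see Remark \ref{examples}.

The upper bounds come from a general theorem on extensions. Its hypothesis, $m$-comparison, is recalled at the end of this section. It holds for every $C^*$-algebra of nuclear dimension at most $m$, by a theorem of Robert \cite{Rob}, and it holds with $m=0$ for every $\mathcal Z$-stable $C^*$-algebra, by a theorem of R{\o}rdam \cite{Ro2}. For a $C^*$-algebra $I$, let $d_n(I)$ be the supremum of the covering dimensions of the compact subsets of the (locally compact Hausdorff) space of classes of $n$-dimensional irreducible representations of $I$. We put $d_n(I)=0$ if this space is empty.

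\begin{thm}\label{ext}
Let $I$ be an ideal of a $C^*$-algebra $\A$. Suppose that $I$ has $m$-comparison for some $m\geq0$, and that every unital simple quotient of $I$ is stably finite. Then
\begin{align*}
\max\{2,\sr(\A)\}&=\max\left\{2,\ \sr(\A/I),\ 1+\sup_n\left\lceil\frac{\lfloor d_n(I)/2\rfloor}{n}\right\rceil\right\},\\
\max\{1,\RR(\A)\}&=\max\left\{1,\ \RR(\A/I),\ \sup_n\left\lceil\frac{d_n(I)}{2n-1}\right\rceil\right\}.
\end{align*}
\end{thm}

If some unital simple quotient of $I$ is not stably finite, then $\sr(\A)=\infty$ (Remark \ref{sharp}). So the case $I=\A$ gives the stable rank of every $C^*$-algebra of finite nuclear dimension, except that it does not distinguish between the values $1$ and $2$. For the groups in Theorem \ref{main}, finite nuclear dimension is a theorem of Eckhardt and Wu \cite{EW}, and we separate the values $1$ and $2$ by an index argument.

The closest earlier work to Theorem \ref{ext} is that of Brown \cite{Br}, who built on Nistor \cite{Ni}. Brown proved formulas of this shape for CCR algebras of finite topological dimension. He also treated extensions by certain type I ideals, and by separable stable ideals with the corona factorization property and an approximate unit of projections. Thiel \cite{Th} computed the real rank of extensions for several further classes of ideals. In Theorem \ref{ext} the ideal need not be type I, stable or simple, and it need not contain projections.

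We use Brown's results for the finite-dimensional representations, and we borrow from the proof of \cite[Theorem 3.12]{Br} the idea of perturbing a column in the direction of its cokernel. Our covering argument is modelled on the sum theorem of Brown and Pedersen (see \cite[2.3]{Br}), with compact sets of states in place of closed sets of primitive ideals. The use of orthogonal pieces to improve $m$-comparison is in the spirit of Winter \cite{Wi} and of Robert and Tikuisis \cite{RT}.

We now fix notation. Ideals are closed and two-sided. For unital $\A$, we regard $a\in\A^k$ as a column, and call it \emph{unimodular} if $a^*a=\sum_j a_j^*a_j$ is invertible. Then $\sr(\A)\leq k$ means that the unimodular columns are dense in $\A^k$, and $\RR(\A)\leq k-1$ means that they are dense in $(\A_{sa})^k$. The ranks of a non-unital algebra are those of its unitization, and $\sr(0)=1$, $\RR(0)=0$. As in \cite{NS}, the absolute connected stable rank is $\acsr(\A)=\sr(C[0,1]\otimes\A)$.

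For positive matrices $x,y$ over $\A$, we write $x\precsim y$ if $r_i^*yr_i\to x$ for some rectangular matrices $r_i$. The Cuntz semigroup $W(\A)$ consists of the resulting classes $[x]$, ordered by $\precsim$ and added by direct sum. We put $x_\eta=(x-\eta)_+$ for real $\eta>0$, and $\her(y)$ is the hereditary subalgebra generated by $y$. For $\alpha,\beta\in W(\A)$, write $\alpha<_s\beta$ if $(n+1)\alpha\leq n\beta$ for some $n\geq 1$. Following \cite{OPR}, $\A$ has \emph{$m$-comparison} if
\[
\alpha<_s\beta_i\quad(i=0,\dots,m)\qquad\text{implies}\qquad \alpha\leq\beta_0+\dots+\beta_m .
\]
For unital $\A$, a \emph{dimension function} is an additive, order preserving map $D\colon W(\A)\to[0,\infty)$ with $D([1])=1$. We write $D(x)$ for $D([x])$.

\section{Main results}

We begin with two results of Brown \cite[Theorems 3.9 and 3.11]{Br}. Put
\[
s(n,d)=1+\left\lceil\frac{\lfloor d/2\rfloor}{n}\right\rceil=\left\lceil\frac{2n-1+d}{2n}\right\rceil,
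\qquad
r(n,d)=\left\lceil\frac{d}{2n-1}\right\rceil .
\]

\begin{thm}[Brown]\label{brown}
Let $J$ be a $C^*$-algebra whose irreducible representations are all finite-dimensional.
\begin{enumerate}
\item[(a)] $\sr(J)=\sup_n s(n,d_n(J))$ and $\RR(J)=\sup_n r(n,d_n(J))$.
\item[(b)] If $J$ is an ideal of $\B$, then $\sr(\B)=\max\{\sr(J),\sr(\B/J)\}$ and $\RR(\B)=\max\{\RR(J),\RR(\B/J)\}$.
\end{enumerate}
\end{thm}

Neither rank increases on passing to a quotient. Applying (a) to the subhomogeneous quotients of an arbitrary $C^*$-algebra $\A$, we get
\begin{equation}\label{lower}
\sr(\A)\geq\sup_n s(n,d_n(\A)),\qquad \RR(\A)\geq\sup_n r(n,d_n(\A)).
\end{equation}

We also need the following standard facts about Cuntz comparison.
\begin{enumerate}
\item[(F1)] We have $x\precsim y$ if and only if $x_\eta\precsim y$ for all $\eta>0$. In that case, for each $\eta>0$ there are $\rho>0$ and a matrix $r$ with $x_\eta=r^*y_\rho r$ \cite[Proposition 2.4]{Ro1}.
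\item[(F2)] We have $[v^*v]=[vv^*]$, and $x\precsim y$ for positive $x\in\her(y)$. Also $[x+y]\leq[x]+[y]$, with equality if $xy=0$. If $x\precsim y$ and $y$ has entries in an ideal $I$, then so does $x$, and $x\precsim y$ over $I$.
\item[(F3)] A unital, simple, stably finite $C^*$-algebra has a dimension function \cite{Cu}.
\item[(F4)] Let $\A$ be unital and let $y$ be full. If $D(x)<D(y)$ for all dimension functions $D$, then $[x]<_s[y]$. This is \cite[Proposition 2.1]{OPR}: since $[y]$ is an order unit, every state on $W(\A)$ normalized at $[y]$ is a multiple of a dimension function.
\end{enumerate}

\begin{lem}\label{gather}
Let $x,y$ be positive matrices over a $C^*$-algebra with $[x]\leq n[y]$, and let $\eta>0$. Then there is a positive $z\in\her(y)$ such that $[x_\eta]\leq n[z]$ and $[z]\leq n[x]$.
\end{lem}

\begin{proof}
Apply (F1) to $x\precsim y\oplus\dots\oplus y$ to write $x_\eta=\sum_{i=1}^n r_i^*y_\rho r_i$. Put $v_i=(y_\rho)^{1/2}r_i$ and $z=\sum_i v_iv_i^*\in\her(y)$. Each class $[v_i^*v_i]=[v_iv_i^*]$ lies below both $[x]$ and $[z]$. By (F2), the sum of these $n$ classes lies above both $[x_\eta]$ and $[z]$.
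\end{proof}

In the next two lemmas, $\A$ is unital and $I$ is an ideal as in Theorem \ref{ext}. Put
\[
N=(m+2)^3 .
\]
We call $c\in I$ \emph{small} if $0\leq c\leq1$ and $N[c]\leq[1]$ in $W(\A)$. Thus $D(c)\leq1/N$ for every dimension function $D$ on $\A$. The first lemma turns $m$-comparison into true comparison for small elements.

\begin{lem}\label{compare}
Let $c$ be small and let $y\in M_k(\A)$ be positive. Suppose that the image of $y$ in $M_k(\A/I)$ is full, and that $D(y)\geq1-2/N$ for every dimension function $D$ on $\A$. Then $c\precsim y$.
\end{lem}

\begin{proof}
Put $L=(m+1)(m+2)$. Call a positive $x\in M_k(\A)$ \emph{admissible} if its image in $M_k(\A/I)$ is full and $D(x)\geq1-(2+mL)/N$ for all $D$. Since $N>2+mL+(m+2)$, an admissible $x$ satisfies
\begin{equation}\label{gap}
D(x)>(m+2)/N\geq(m+2)D(c)\quad\text{for all }D.
\end{equation}

We first show that
\begin{equation}\label{first}
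(m+2)[c]\leq(m+1)[x]\quad\text{for every admissible }x.
\end{equation}
Suppose that $x$ has entries in a maximal ideal $P$ of $\A$. As $x$ is full modulo $I$, the ideal $P$ does not contain $I$. So $\A/P$ is a unital simple quotient of $I$. By (F3) it has a dimension function, whose pullback to $\A$ vanishes at $x$. This contradicts \eqref{gap}. Hence $x$ is full, and (F4) gives an $n$ with $(n+1)(m+2)[c]\leq n[x]$.

Let $\eta>0$. By Lemma \ref{gather} and (F2), there is a positive $x'\in\her(x)\cap M_k(I)$ with $(n+1)(m+2)[c_\eta]\leq n[x']$. By $m$-comparison in $I$,
\[
(m+2)[c_\eta]\leq(m+1)[x']\leq(m+1)[x].
\]
As $\eta$ is arbitrary, \eqref{first} follows.

Now fix $\eta>0$. We construct positive elements $y^{(0)}=y,y^{(1)},\dots,y^{(m+1)}$ of $M_k(\A)$ and $p^{(0)},\dots,p^{(m)}$ of $M_k(I)$ such that
\begin{enumerate}
\item[(i)] $y^{(i)}-y\in M_k(I)$, and $D(y^{(i)})\geq1-(2+iL)/N$ for all $D$;
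\item[(ii)] $[c_\eta]<_s[p^{(i)}]$;
\item[(iii)] $[p^{(i)}]+[y^{(i+1)}]\leq[y^{(i)}]$.
\end{enumerate}
Suppose that $x=y^{(i)}$ satisfies (i), where $i\leq m$. Then $x$ is admissible. By \eqref{first} and Lemma \ref{gather}, there is a positive $z\in\her(x)$ with
\[
(m+2)[c_{\eta/2}]\leq(m+1)[z],\qquad [z]\leq L[c].
\]
In particular $z\in M_k(I)$. By (F1), $(m+2)[c_\eta]\leq(m+1)[z_\rho]$ for some $\rho>0$. Let $h=g(z)$, where $g(t)=\min\{t/\rho,1\}$, and put
\[
p^{(i)}=z_\rho,\qquad y^{(i+1)}=(1-h)x(1-h).
\]
Then (ii) holds. These two elements belong to $\her(x)$, and they are orthogonal because $(1-h)z_\rho=0$. This gives (iii). Next, $x\leq2y^{(i+1)}+2hxh$ and $hxh\precsim z$, so
\[
D(x)\leq D(y^{(i+1)})+D(z)\leq D(y^{(i+1)})+L/N .
\]
Since also $h\in M_k(I)$, condition (i) holds for $i+1$. This completes the construction.

By (ii), $m$-comparison in $I$, and (iii), we have $[c_\eta]\leq\sum_{i=0}^m[p^{(i)}]\leq[y]$. As $\eta$ is arbitrary, $c\precsim y$.
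\end{proof}

A column $a$ is unimodular exactly when $\omega(a^*a)>0$ for every state $\omega$. The next lemma achieves this on a compact set of states. We apply Lemma \ref{compare} to an approximate cokernel of $a$, which is large however small the tolerance is.

\begin{lem}\label{dense}
Let $k\geq2$. Let $V=(\A_{sa})^k$, or suppose that $\sr(\A/I)<\infty$ and let $V=\A^k$. Let $c$ be small, let $\eta>0$, and let $K(c,\eta)$ be the set of states $\omega$ of $\A$ with $\omega(c)\geq2\eta$. Then
\[
U(c,\eta)=\{a\in V:\ \omega(a^*a)>0\text{ for all }\omega\in K(c,\eta)\}
\]
is open and dense in $V$.
\end{lem}

\begin{proof}
Openness follows from the weak$^*$ compactness of $K(c,\eta)$. For density, let $a\in V$ and $\epsilon>0$. Choose $\delta>0$ with $(1+k\epsilon)\delta<\epsilon\eta$. In $M_k(\A)$, put
\[
e=aa^*+\operatorname{diag}(c,\dots,c),\qquad y=(\delta^2-e)_+ .
\]
Since $y+e$ is invertible and $[aa^*]=[a^*a]\leq[1]$, we have $k[1]\leq[y]+[1]+k[c]$. Hence $D(y)\geq k-1-k/N\geq1-2/N$ for every dimension function $D$.

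Suppose that $y$ is not full modulo $I$. Then $y$ vanishes over some simple quotient $\B$ of $\A/I$. Write $\bar a$ for the image of $a$ in $\B^k$. Since $c\in I$, the matrix $\bar a\bar a^*$ is invertible. If $V=\A^k$, the entries of the row $\bar a^*(\bar a\bar a^*)^{-1/2}$ are $k\geq2$ isometries with orthogonal ranges. Then $\sr(\B)=\infty$ by \cite[Proposition 6.5]{Ri}, contrary to hypothesis. If $V=(\A_{sa})^k$, we argue as in \cite[Lemma 2.6]{Br}. Represent $\B$ unitally on $\mathcal H\neq0$. Then $\bar a\colon\mathcal H\to\mathcal H^k$ is onto. So $\bar a_1$ is onto and, being self-adjoint, injective. But then no vector $(0,\zeta,0,\dots,0)$ with $\zeta\neq0$ lies in the range of $\bar a$, a contradiction.

Thus Lemma \ref{compare} applies, and $c\precsim y$. By (F1), $c_\eta=r^*y_\rho r$ for some $r\in\A^k$ and $\rho>0$. Put $w=(y_\rho)^{1/2}r\in\A^k$. Then $w^*w=c_\eta$, so $\|w\|\leq1$. Functional calculus for $e$ gives $w^*ew\leq\delta^2w^*w$. Therefore
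\[
\|w^*a\|\leq\delta,\qquad \|w_j^*cw_j\|\leq\delta^2\quad(1\leq j\leq k).
\]
Since $w_j^*w_j\leq c$, we also have
\[
\|w_j^2\|^2=\|w_j^*(w_j^*w_j)w_j\|\leq\|w_j^*cw_j\|\leq\delta^2 .
\]

Define $a'\in V$ by $a'_j=a_j+\epsilon(w_j+w_j^*)$. Then $\|a_j'-a_j\|\leq2\epsilon$, and
\[
w^*a'=w^*a+\epsilon c_\eta+\epsilon\sum_{j=1}^k(w_j^*)^2 .
\]
So $\|w^*a'-\epsilon c_\eta\|\leq(1+k\epsilon)\delta<\epsilon\eta$. If $\omega\in K(c,\eta)$, then $\omega(c_\eta)\geq\eta$, and hence $\omega(w^*a')\neq0$. By the Cauchy--Schwarz inequality, $\omega(a'^*a')>0$. Thus $a'\in U(c,\eta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ext}]
Adjoining a unit changes the ranks of neither $\A$ nor $\A/I$, so we may assume that $\A$ is unital. For $n\geq2$, let $J_n\subseteq I$ be the intersection of the kernels of the irreducible representations of $I$ of dimension less than $n$ (with $J_n=I$ if there are none). These representations form a closed subset of the spectrum \cite[3.6.3]{Di}. So they are exactly the irreducible representations of $I/J_n$, and every irreducible representation of $J_n$ has dimension at least $n$. Theorem \ref{brown}, applied to the ideal $I/J_n$ of $\A/J_n$, gives
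\begin{equation}\label{quot}
\begin{split}
\sr(\A/J_n)&=\max\Bigl\{\sr(\A/I),\ \max_{l<n}s(l,d_l(I))\Bigr\},\\
\RR(\A/J_n)&=\max\Bigl\{\RR(\A/I),\ \max_{l<n}r(l,d_l(I))\Bigr\}.
\end{split}
\end{equation}
This proves the inequality ``$\geq$'' in both formulas.

Put $J=J_N$. By \eqref{quot}, it remains to prove the following for $k\geq2$: if $\sr(\A/J)\leq k$ then $\sr(\A)\leq k$, and if $\RR(\A/J)\leq k-1$ then $\RR(\A)\leq k-1$. Let $V=\A^k$ in the first case and $V=(\A_{sa})^k$ in the second. Lemma \ref{dense} applies in both cases.

We claim that a state $\omega$ which vanishes on all small elements vanishes on $J$. The set of small elements is invariant under conjugation by unitaries, and the unitaries span $\A$. So the GNS representation of $\omega$ annihilates every small element. It is therefore enough to show that the ideal generated by the small elements contains $J$.

If it does not, there is an irreducible representation $\pi$ of $\A$ which annihilates the small elements but not $J$. The restriction $\pi|_J$ is irreducible, so it has dimension at least $N$. We use Glimm's familiar argument. Fix an $N$-dimensional subspace, and let $\B$ be the $C^*$-algebra of those $x\in J$ for which it reduces $\pi(x)$. By Kadison's transitivity theorem, restriction to this subspace maps $\B$ onto $M_N$. Since $C_0((0,1])\otimes M_N$ is projective \cite{Lo}, evaluation at $1$ lifts to a $*$-homomorphism $\phi\colon C_0((0,1])\otimes M_N\to\B$. Let $\iota(t)=t$ and $c=\phi(\iota\otimes e_{11})$. Then $N[c]=[\phi(\iota\otimes1)]\leq[1]$, so $c$ is small. But $\pi(c)\neq0$. This contradiction proves the claim.

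Now let $a\in V$. After an arbitrarily small perturbation within $V$, we may assume that $a$ is unimodular modulo $J$. Choose $\delta>0$ such that $\omega(a^*a)>\delta$ for every state $\omega$ vanishing on $J$. Let $Z$ be the compact set of states with $\omega(a^*a)\leq\delta$. By the claim, each $\omega\in Z$ satisfies $\omega(c)>2\eta$ for some small $c$ and some $\eta>0$. By compactness, finitely many of the sets $K(c,\eta)$ cover $Z$.

By Lemma \ref{dense}, the intersection of the corresponding sets $U(c,\eta)$ is dense in $V$. Choose $a'$ in this intersection, as close to $a$ as we please, with $\|a'^*a'-a^*a\|<\delta$. Then $\omega(a'^*a')>0$ both for $\omega\in Z$ and for $\omega\notin Z$. So $a'$ is unimodular.
\end{proof}

To apply Theorem \ref{ext} to a group $\Gamma$, we need to know the spaces $X_n$ of classes of $n$-dimensional irreducible unitary representations of $\Gamma$. The next lemma is an application of the theory of Clifford and Mackey; for Moore groups, compare \cite{AK1}.

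\begin{lem}\label{reps}
Let $\Gamma$ be a finitely generated amenable group.
\begin{enumerate}
\item[(a)] For each $n$, we have $d_n(C^*(\Gamma))\leq\max\{b(H):[\Gamma:H]\leq n\}$.
\item[(b)] For each subgroup $H$ of finite index, there is $n\leq[\Gamma:H]$ such that $X_n$ contains a homeomorphic copy of the closed ball of dimension $b(H)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $M$ be a normal subgroup of finite index. The finite group $Q=\Gamma/M$ acts on the compact abelian Lie group $Y=\Hom(M,\T)$. If $M\subseteq H\subseteq\Gamma$, then restriction identifies $\Hom(H,\R)$ with $\Hom(M,\R)^H$. So the group $Y^H$ of fixed points has dimension $b(H)$.

(a) Let $\pi\in X_n$. By the Tits alternative \cite{Ti}, $\pi(\Gamma)$ is virtually solvable. Its closure in $U(n)$ is therefore a compact Lie group whose identity component is a torus. Hence $\pi$ is trivial on $[M,M]$ for some normal subgroup $M$ of finite index. There are only countably many such $M$, and for each of them the representations trivial on $[M,M]$ form a closed subset of $X_n$. By the countable sum theorem \cite[\S1.5]{En}, it suffices to bound $\dim C$ when $C\subseteq X_n$ is compact and consists of representations trivial on $[M,M]$ for one fixed $M$.

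For $\pi\in C$, the characters occurring in $\pi|_M$ form a single $Q$-orbit $\theta(\pi)$, with at most $n$ points. The map $\theta\colon C\to Y/Q$ is continuous, because $C(Y)^Q$ lies in the centre of $C^*(\Gamma/[M,M])$. Its fibres are finite, by Frobenius reciprocity. Its image lies in $Y'/Q$, where $Y'$ is the finite union of the groups $Y^H$ with $H\supseteq M$ and $[\Gamma:H]\leq n$. A map of compact metric spaces with finite fibres does not lower dimension, and the quotient by a finite group preserves dimension \cite[\S1.12]{En}. So $\dim C\leq\dim(Y'/Q)=\dim Y'$, which proves (a).

(b) Choose $M\subseteq H$. Let $S$ be the identity component of $Y^H$, and let $L\supseteq H$ be the group of all $g\in\Gamma$ which fix $S$ pointwise. Since $S\subseteq Y^L\subseteq Y^H$, we have $b(L)=b(H)$. Let $S'$ be the identity component of $\Hom(L,\T)$. Restriction to $M$ is a homomorphism $S'\to S$ with finite kernel, between tori of the same dimension $b(H)$. Hence it is a covering map.

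For $g\notin L$, the points of $S$ fixed by $g$ form a proper closed subgroup, which is nowhere dense in $S$. Only finitely many such subgroups occur. So some point of $S$ has stabilizer exactly $L$. Around a preimage of this point, choose a closed ball $B\subseteq S'$ which maps injectively onto a set $B'\subseteq S$ with $gB'\cap B'=\emptyset$ for all $g\notin L$.

For $\chi\in B$, the restriction of $\Ind_L^\Gamma\chi$ to $M$ contains each character in the orbit of $\chi|_M$ exactly once. Thus $\Ind_L^\Gamma\chi$ is irreducible, of dimension $n=[\Gamma:L]\leq[\Gamma:H]$, and its class determines $\chi$. It depends continuously on $\chi$. Since $X_n$ is Hausdorff, we obtain an embedding of $B$ in $X_n$.
\end{proof}

The last lemma decides between stable rank one and two. Its conclusion cannot always be seen on finite-dimensional representations, so we use a Fredholm index, as in Rieffel's treatment of the Toeplitz algebra \cite{Ri}.

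\begin{lem}\label{notone}
If $\Gamma$ is virtually polycyclic and not virtually cyclic, then $\sr(C^*(\Gamma))\geq2$.
\end{lem}

\begin{proof}
If $b(H)\geq2$ for some subgroup $H$ of finite index, the result follows from Lemma \ref{reps}(b) and \eqref{lower}. So assume that $b(H)\leq1$ for all such $H$.

We first pass to a quotient. The group $\Gamma$ has a normal poly-$\Z$ subgroup $\Gamma_0$ of finite index. Subgroups of poly-$\Z$ groups are poly-$\Z$, and a nontrivial poly-$\Z$ group maps onto $\Z$ (see \cite[Chapter 1]{Se}). For $i=0,1$, let $\Gamma_{i+1}$ be the kernel of the map from $\Gamma_i$ onto its abelianization modulo torsion. These subgroups are normal in $\Gamma$. Since $b(\Gamma_0)=1$, we have $\Gamma_0/\Gamma_1\cong\Z$. Since $\Gamma$ is not virtually cyclic, $\Gamma_1$ is nontrivial, so $\Lambda=\Gamma_1/\Gamma_2\cong\Z^l$ with $l\geq1$.

We may replace $\Gamma$ by $\Gamma/\Gamma_2$. Then $\Gamma_0=\Lambda\rtimes\langle t\rangle$. In $\Delta=\Gamma/\Lambda$, the infinite cyclic subgroup $\langle t\rangle$ is normal and of finite index. Define $\sigma\colon\Delta\to\{\pm1\}$ by $g^{-1}tg=t^{\sigma(g)}$. The group $\Delta$ acts on the torus $Y=\widehat\Lambda\cong\R^l/\Z^l$, and $t$ acts by a matrix $\alpha\in GL_l(\Z)$. Neither $1$ nor $-1$ is an eigenvalue of $\alpha$, since otherwise $b(\Lambda\rtimes\langle t^2\rangle)\geq2$.

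Next we choose a periodic orbit. Let $F$ be the characteristic polynomial of $\alpha$. A nonconstant integer polynomial has a root modulo infinitely many primes. So we can choose a prime $p$, not dividing $F(1)F(-1)$, such that $F$ has a root $\mu\in\mathbb F_p$. Then $\mu\neq0,\pm1$, so $\mu^{-1}\neq\mu$. The $p$-torsion subgroup $Y[p]\cong\mathbb F_p^l$ is $\Delta$-invariant and contains a point $\xi\neq0$ with $t\xi=\mu\xi$. Let $O$ be the $\langle t\rangle$-orbit of $\xi$. If $\sigma(g)=-1$, then $tg\xi=\mu^{-1}g\xi$, while $t$ acts on $O$ as multiplication by $\mu$. Therefore
\begin{equation}\label{orient}
g\xi\in O\quad\text{implies}\quad\sigma(g)=1 .
\end{equation}
Choose $f\in C(Y)=C^*(\Lambda)$ equal to $1$ on $O$ and to $0$ on the rest of $Y[p]$. Put
\[
a=fu_t+(1-f)\in C^*(\Gamma),
\]
where $u_\gamma$ denotes the unitary corresponding to $\gamma\in\Gamma$. We will show that $a$ is not a limit of invertible elements.

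Fix a section $\kappa\colon\Delta\to\Gamma$. Regarding $y\in Y$ as a character of $\Lambda$, realize $\pi_y=\Ind_\Lambda^\Gamma y$ on $\ell^2(\Delta)$ by
\[
\pi_y(u_\gamma)\delta_q=y\bigl(\kappa(\gamma q)^{-1}\gamma\,\kappa(q)\bigr)\,\delta_{\gamma q}.
\]
Then $\pi_y(f)\delta_q=f(qy)\delta_q$. Together, the $\pi_y$ define a representation $\pi$ on the Hilbert $C(Y)$-module $C(Y)\otimes\ell^2(\Delta)$.

Let $g_1,\dots,g_\nu$ represent the cosets of $\langle t\rangle$ in $\Delta$. Put $E=\{g_it^n:1\leq i\leq\nu,\ n\geq0\}$, and let $P$ be the projection onto $\ell^2(E)$. Every left translate of $E$ differs from $E$ by a finite set. So $[P,\pi(u_\gamma)]$ is a finite matrix over $C(Y)$, and hence $[P,\pi(x)]\in C(Y)\otimes\K$ for all $x\in C^*(\Gamma)$. If $x$ is invertible, then $P\pi(x)P$, acting on $C(Y)\otimes\ell^2(E)$, is invertible modulo $C(Y)\otimes\K$. It thus has an index in $K_0(C(Y))$, whose rank at $y$ is the Fredholm index of $P\pi_y(x)P$ on $\ell^2(E)$. Since $Y$ is connected,
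\begin{equation}\label{const}
\operatorname{ind}\bigl(P\pi_0(x)P\bigr)=\operatorname{ind}\bigl(P\pi_\xi(x)P\bigr)\quad\text{for every invertible }x.
\end{equation}

On the other hand, $\pi_0(a)=1$. The operator $\pi_\xi(a)$ preserves each subspace $\ell^2(g_i\langle t\rangle)$. If $g_i\xi\notin O$, it is the identity there. If $g_i\xi\in O$, then by \eqref{orient} it sends $\delta_{g_it^n}$ to a multiple of $\delta_{g_it^{n+1}}$ of norm one. The second case occurs for at least one $i$, and each such $i$ contributes $-1$ to the index. Hence $P\pi_0(a)P$ is Fredholm of index zero, while $P\pi_\xi(a)P$ is Fredholm of negative index. Both indices are unchanged by small perturbations of $a$. By \eqref{const}, no element near $a$ is invertible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\Gamma$ be virtually polycyclic and put $\A=C^*(\Gamma)$. By \cite[Theorem A]{EW}, $\A$ has finite nuclear dimension, so by \cite[Theorem 1]{Rob} it has $m$-comparison for some $m$. Since $\Gamma$ is amenable, each nonzero quotient of $\A$ has a tracial state, obtained by averaging a state over conjugation by $\Gamma$ with an invariant mean. So the simple quotients of $\A$ are stably finite, and Theorem \ref{ext} applies with $I=\A$.

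The functions $s(n,d)$ and $r(n,d)$ are nonincreasing in $n$ and nondecreasing in $d$. Hence Lemma \ref{reps} gives
\begin{equation}\label{sups}
\begin{split}
\sup_n s(n,d_n(\A))&=\sup_H s([\Gamma:H],b(H)),\\
\sup_n r(n,d_n(\A))&=\sup_H r([\Gamma:H],b(H)).
\end{split}
\end{equation}
These suprema are attained, because $b(H)$ is at most the Hirsch length of $\Gamma$.

If $\Gamma$ is virtually cyclic, then its irreducible representations are finite-dimensional and every $b(H)$ is at most $1$. So $\sr(\A)=1$ by Theorem \ref{brown}(a). Otherwise $\sr(\A)\geq2$ by Lemma \ref{notone}, and Theorem \ref{ext} and \eqref{sups} give (1).

Statements (2) and (3) are clear for finite $\Gamma$, so let $\Gamma$ be infinite. Then $b(H)\geq1$ for some $H$. By \eqref{lower} and \eqref{sups}, both sides of (2) are at least $1$, and (2) follows from Theorem \ref{ext}.

The algebra $C[0,1]\otimes\A$ also has finite nuclear dimension \cite[Proposition 2.3]{WZ}, and it has the same simple quotients as $\A$. Its space of $n$-dimensional irreducible representations is $[0,1]\times X_n$. By Lemma \ref{reps},
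\[
\sup_n s\bigl(n,d_n(C[0,1]\otimes\A)\bigr)=\max_H s([\Gamma:H],b(H)+1)=1+\max_H\left\lceil\frac{b(H)}{2[\Gamma:H]}\right\rceil .
\]
This number is at least $2$, so \eqref{lower} and Theorem \ref{ext} give (3).

Finally, let $\Gamma$ be any nilpotent group, with $b=b(\Gamma)$. The compact group $(\widehat\Gamma)_1$ is dual to $\Gamma/[\Gamma,\Gamma]$ and has dimension $b$. By \cite[Proposition 1.7]{Ri} and \cite[Proposition 1.1]{BP}, the three ranks of $C((\widehat\Gamma)_1)$ have the values listed in (4). This algebra is a quotient of $C^*(\Gamma)$. So only the upper bounds remain, and we may assume that $b<\infty$.

Let $\mathfrak g$ be the rational Lie algebra of the Mal'cev completion of $\Gamma$ modulo its torsion subgroup. It is nilpotent, and $\mathfrak g/[\mathfrak g,\mathfrak g]\cong(\Gamma/[\Gamma,\Gamma])\otimes\Q$. A subset of $\mathfrak g$ which spans $\mathfrak g/[\mathfrak g,\mathfrak g]$ generates $\mathfrak g$. Hence a subgroup $H$ whose image spans $(\Gamma/[\Gamma,\Gamma])\otimes\Q$ has the same Lie algebra as $\Gamma$, and so $b(H)=b$. This applies in particular to subgroups of finite index.

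Suppose that $\Gamma$ is finitely generated, and hence polycyclic. Then the maxima in (1)--(3) are attained at $H=\Gamma$. Moreover, $b\leq1$ forces $\dim\mathfrak g\leq1$, so $\Gamma$ is virtually cyclic exactly when $b\leq1$. This gives (4).

In general, $\Gamma$ is the directed union of its finitely generated subgroups $H$ whose images span $(\Gamma/[\Gamma,\Gamma])\otimes\Q$, and these satisfy $b(H)=b$. The corresponding unital subalgebras $C^*(H)$ form a directed family with dense union in $C^*(\Gamma)$. Upper bounds for stable rank and real rank pass to the closure of such a union, directly from the definitions. The same holds after tensoring with $C[0,1]$. This proves (4).
\end{proof}

\begin{rem}\label{examples}
Let $H_{2n+1}$ be the discrete Heisenberg group of Hirsch length $2n+1$.

For $\Gamma=H_3\times\Z$ we have $b(\Gamma)=3$. The theorem of \cite{NS} allows stable rank $2$ or $3$. By Theorem \ref{main}, the stable rank is $2$ and the real rank is $3$.

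For $\Gamma=\Z^2\rtimes_\alpha\Z$ with $\alpha$ hyperbolic, every subgroup of finite index has $b(H)=1$. Here $\sr(C^*(\Gamma))=2$ and $\RR(C^*(\Gamma))=1$, although every subhomogeneous quotient of $C^*(\Gamma)$ has stable rank one.

Let $\Gamma=H_{2n+1}\rtimes\Z/2\Z$, where $\Z/2\Z$ inverts the $2n$ standard generators. A finite index subgroup $H$ has $b(H)=2n$ if it lies in $H_{2n+1}$, and $b(H)=0$ otherwise. So $(\widehat\Gamma)_1$ is finite, while $\sr(C^*(\Gamma))=1+\lceil n/2\rceil$ and $\RR(C^*(\Gamma))=\lceil2n/3\rceil$.
\end{rem}

\begin{rem}
Let $\Gamma$ be any finitely generated amenable group such that $C^*(\Gamma)$ has finite nuclear dimension. The proof of Theorem \ref{main} shows that
\begin{align*}
\max\{2,\sr(C^*(\Gamma))\}&=\max\Bigl\{2,\ \sup_H s([\Gamma:H],b(H))\Bigr\},\\
\max\{1,\RR(C^*(\Gamma))\}&=\max\Bigl\{1,\ \sup_H r([\Gamma:H],b(H))\Bigr\}.
\end{align*}
By \cite[Theorem C]{EW}, this covers the wreath products $F\wr G$ with $F$ finite and $G$ finitely generated and virtually nilpotent.
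\end{rem}

\begin{rem}\label{sharp}
The comparison hypothesis in Theorem \ref{ext} cannot be omitted, since Villadsen \cite{Vi} constructed infinite-dimensional, simple, unital AH algebras of every finite stable rank. The maxima with $2$ and $1$ are also needed, as the Toeplitz algebra and $C[0,1]\otimes\K$ show.

If $I$ has a unital simple quotient $\B$ which is not stably finite, then some $M_n(\B)$ contains two isometries with orthogonal ranges. Hence $\sr(\A)\geq\sr(I)\geq\sr(\B)=\infty$, by \cite[Theorems 4.3, 4.4 and 6.1, and Proposition 6.5]{Ri}. We do not know whether the formula for the real rank remains true in that case.
\end{rem}

\end{document}
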